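\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\TT}{\mathcal T}
\newcommand{\Hyp}{\mathbf H}
\newcommand{\R}{\mathbf R}
\newcommand{\C}{\mathbf C}
\newcommand{\Z}{\mathbf Z}
\newcommand{\ep}{\epsilon}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Thin}{\mathit{Thin}}
\newcommand{\hPi}{\widehat\Pi}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\newcommand{\bfheading}[1]{\par\medskip\noindent{\bf #1}}

\begin{document}

\title[Splicing and product regions]{Quasiconformal splicing and product regions in Teichm\"uller space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Minsky's product region theorem: where a system of curves is short, the Teichm\"uller metric agrees with a sup metric up to an additive error. The proof builds quasiconformal maps directly, using classical distortion estimates on flat cylinders. It also shows that the error is independent of the topology of the surface, and that after rescaling the coordinates it is $O(\sqrt\ep)$ when the curves have length at most $\ep$.
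\end{abstract}

\maketitle

\section{Introduction}

A short geodesic on a hyperbolic surface is the core of a long cylinder, and the shape of this cylinder can be changed almost independently of the rest of the surface. Minsky's product region theorem \cite[Theorem 6.1]{Min} expresses this independence in terms of the Teichm\"uller metric. The purpose of this paper is to prove it by a direct construction.

Let $S$ be an oriented surface of finite type with $\chi(S)<0$, without boundary but possibly with punctures. Let $\gamma=\gamma_1,\dots,\gamma_k$ be disjoint, homotopically distinct, essential, non-peripheral simple closed curves. Write $\Thin_\ep(S,\gamma)$ for the part of the Teichm\"uller space $\TT(S)$ where their hyperbolic lengths $\ell_j$ are all at most $\ep$. Let $S_\gamma$ be $S\setminus\gamma$, viewed as a punctured surface, and let $d_X$ be the sup metric on
\[
X_\gamma=\TT(S_\gamma)\times\Hyp^k ,
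\]
where $\Hyp$ is the upper half-plane with the metric $|dz|/2y$. Complete $\gamma$ to any pants decomposition and choose Fenchel--Nielsen coordinates, with twists $s_j$ counted in full turns. The coordinates of the added curves define a point $\Pi_0(\sigma)\in\TT(S_\gamma)$. Thus we have two homeomorphisms $\TT(S)\to X_\gamma$,
\[
\Pi=\bigl(\Pi_0,\ (s_j+i/\ell_j)_{j\le k}\bigr),\qquad
\hPi=\bigl(\Pi_0,\ (s_j+i\pi/\ell_j)_{j\le k}\bigr).
\]

\medskip\noindent{\bf Theorem \ref{product}.} {\it There are universal constants $\ep_1,c>0$ such that, for $\ep\le\ep_1$ and $\sigma,\tau\in\Thin_\ep(S,\gamma)$,
\begin{align*}
|d_{\TT(S)}(\sigma,\tau)-d_X(\hPi(\sigma),\hPi(\tau))|&\le c\sqrt\ep,\\
|d_{\TT(S)}(\sigma,\tau)-d_X(\Pi(\sigma),\Pi(\tau))|&\le \log\pi+c\sqrt\ep .
\end{align*}}

Minsky's theorem is the second inequality, for small $\ep$, with an unspecified bound that may depend on $S$. In \S\ref{remarks} we also remove the requirement that $\ep$ be small.

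The proof in \cite{Min}, which is the only earlier one we know, estimates the extremal length of every curve system in terms of the thick-thin decomposition and then applies Kerckhoff's formula \cite{Ker}. Jiang--Liu--Pan \cite{JLP} use that formula for a related comparison of bordered and punctured surfaces. Quasiconformal maps have been glued across long cylinders by Masur \cite{Mas}, Farb--Masur \cite{FM}, Gupta \cite{Gup} and Amano \cite{Ama}, in order to study the asymptotics of rays. Amano's formula for the limiting distance between two Jenkins--Strebel rays already has the form of a sup metric. In those problems the limiting surfaces are fixed while the cylinders grow. For the product theorem one must allow the distance to grow while the cylinders stay fixed. Minsky explains in \cite[\S1]{Min} that he abandoned a direct construction because the bounds for a spliced map were polynomial in the dilatations of its pieces, whereas a linear bound is needed.

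\bfheading{Proofs.}
We get around this obstacle by splicing only maps of dilatation at most $e^2$. Across a cylinder of modulus $m$, such maps can be spliced at the cost of a factor $1+O(m^{-1/2})$. To join two distant points we move through $X_\gamma$ in unit steps. The sup metric lets us lengthen all the cylinders exponentially during the first half of the trip, and shorten them during the second half, without taking any extra time. The errors made in the steps then form two geometric series. This gives the upper bound for $d_{\TT(S)}$.

The lower bound takes one step. We lift a quasiconformal map to the covers associated with the curves and with their complementary components. On the former we apply Gr\"otzsch's length-area argument, and on the latter we cap off the ends.

Neither Kerckhoff's formula nor any lemma of \cite{Min} is used. The auxiliary lemmas are of known types, and we indicate their sources as they arise. The main new point is the summation along a path that goes deep into the thin part.

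\bfheading{Summary of contents.}
Section \ref{defs} lists the classical facts that we assume. Section \ref{FN} replaces a thin surface by a model with flat necks. Section \ref{basic} contains four short distortion lemmas, and \S\ref{splicing} the splicing estimate. The theorem is proved in \S\ref{proof}, and \S\ref{remarks} comments on its constants.

\section{Definitions and background}\label{defs}

All constants, including those implied by $O(\cdot)$, ``small'' and ``large'', are universal unless stated otherwise. We write $z=x+iy$.

\subsection{Quasiconformal maps}
The Teichm\"uller distance between two marked surfaces, connected or not, is $\frac12\log K$, where $K$ is the least dilatation of a marking-preserving homeomorphism between them. It is a geodesic metric \cite{Abi}. We use the following standard facts; see \cite{AB} for (Q1), \cite{LV} for (Q2), and \cite{Ahl} for (Q3). The last is elementary.

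\begin{enumerate}
\item[(Q1)] A Beltrami coefficient of sup norm less than $1$ on a Riemann surface is realized by a quasiconformal homeomorphism onto another surface. This map is unique up to conformal maps and, once normalized, depends continuously on the coefficient. Punctured disks go to punctured disks, and annuli of finite modulus to annuli of finite modulus.
\item[(Q2)] The $K$-quasiconformal homeomorphisms of $\C$ fixing $0$ and $1$ form a compact family. Quasiconformal maps extend by reflection across straight boundaries, and analytic arcs are removable for quasiconformal homeomorphisms, in both cases without increase of dilatation.
\item[(Q3)] If $\phi$ is univalent on the disk of radius $r$ about $z$, then $|\phi''(z)/\phi'(z)|\le 4/r$.
\item[(Q4)] If $g-\id$ is $\eta$-Lipschitz on a convex plane region and $\eta\le\frac12$, then $g$ is injective and $(1+4\eta)$-quasiconformal.
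\end{enumerate}

\subsection{Strips}
For $w\in\Hyp$ let $\Sigma(w)=\{0\le y\le\im w\}$. Call a map $F$ \emph{periodic} if $F(z+1)=F(z)+1$. The real-linear map $A$ with $A(1)=1$ and $A(w)=w'$ is a periodic map $\Sigma(w)\to\Sigma(w')$. Its Beltrami coefficient has modulus $|w'-w|/|w'-\bar w|=\tanh d_\Hyp(w,w')$, so its dilatation is
\begin{equation}\label{affine}
\|A\|^2/\det A=e^{2d_\Hyp(w,w')}.
\end{equation}
Call a periodic homeomorphism $F:\Sigma(w)\to\Sigma(w')$ \emph{anchored} if
\[
|F(0)|\le\tfrac12\quad\text{and}\quad |F(w)-w'|\le\tfrac12 .
\]
A periodic homeomorphism of $\{y\ge0\}$ is anchored if $|F(0)|\le\frac12$.

\section{Fenchel--Nielsen coordinates and plumbing}\label{FN}

A pair of pants is the double of a right-angled hexagon along three alternate sides, the \emph{seams}. We call the other three sides \emph{cuffs}. Their lengths determine the hexagon, and a cuff of length $0$ is an ideal vertex. See \cite{Bus} for this and for the standard facts on collars and cusps. The Fenchel--Nielsen marking pairs the seams on the two sides of $\gamma_j$. Select one such pair for each $j\le k$.

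Given $\sigma\in\TT(S)$, put
\[
m_j=\pi/\ell_j,\qquad w_j=s_j+im_j .
\]
Identify the universal cover of $\sigma$ with the interior of $\Sigma(w_j)$, with the metric $\ell_j|dz|/\sin(\ell_jy)$, so that the midline covers $\gamma_j$ with deck transformation $z+1$. Vertical lines are geodesics. By the definition of the twist, we can place the paired lifts of the selected seams on the verticals through $0$ and through $w_j$, below and above the midline respectively. (The opposite sign convention for $s_j$ changes $\Pi$ and $\hPi$ by an isometry of $X_\gamma$.)

Similarly, at each of the $2k$ new punctures of $Z\in\TT(S_\gamma)$, uniformize by the upper half-plane so that the puncture is at $\infty$, its stabilizer is generated by $z+1$, and the selected seam lies on $x=0$. We call $y$ the \emph{height} in this cusp. The regions $\{y\ge1\}/\Z$ embed disjointly in $Z$.

The first lemma is the observation underlying the comparison of twists in \cite[\S3]{Min}.

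\begin{lemma}\label{anchor}
A marking-preserving quasiconformal map $\sigma\to\tau$ lifts to an anchored map $\Sigma(w_j(\sigma))\to\Sigma(w_j(\tau))$. A marking-preserving quasiconformal map $Z\to Z'$ has an anchored lift at each new puncture. In both cases the lift is determined by the markings.
\end{lemma}

\begin{proof}
The lifted seam on $x=0$ ends orthogonally on a lifted pants curve, whose endpoints are $\pm r\in\R$ by symmetry. This geodesic does not cross its translate by $1$, so $r\le\frac12$. If the seam runs into a puncture, take $r=0$. The points $\pm r$ are the fixed points of a deck transformation specified by the marking. The lift that respects the markings therefore takes them to the corresponding points $\pm r'$. It is increasing on $\R$, so it takes $0$ into $[-r',r']$. The same argument applies to this lift at the top of a strip.
\end{proof}

Let $(Z,w)\in X_\gamma$, with all $m_j=\im w_j>2$, and let $z,z^*$ be the coordinates at the two punctures coming from $\gamma_j$. Cut off both cusps at height $m_j/2$ and glue them by
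\[
z^*=w_j-z \pmod{\Z}.
\]
Doing this for every $j$ gives the \emph{plumbed surface} $P(Z,w)$. It consists of truncated pairs of pants, with twist $\re w_j$ along the $j$th gluing circle. We mark it by the Fenchel--Nielsen rule: paired seams are joined along that circle by an arc of signed length $\re w_j$. The marking varies continuously with $(Z,w)$.

We also write $Z[m]$ for $Z$ with the regions $y\ge m_j$ removed from both cusps at $\gamma_j$, for every $j$. Finally, let $Y(\sigma)$ be the disjoint union of the covers of $\sigma$ associated with the components of $S\setminus\gamma$.

To compare these surfaces we need a fact about hexagons. It is essentially a theorem of Buser--Makover--Muetzel--Silhol \cite[Theorem 2.1]{BMMS}, and a bounded version is asserted in \cite[\S6]{Min}. We include a short proof, which uses the idea in \cite{BMMS} of sliding part of the hexagon along a seam.

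\begin{lemma}\label{hexagon}
Let $H(\ell)$ be the hexagon with cuffs of lengths $\ell/2,l_1,l_2$, where $l_1,l_2\ge0$ are arbitrary. For small $\ell>0$ there is a side-preserving $(1+O(\ell^2))$-quasiconformal map from $H(0)$, truncated at height $\pi/2\ell$, onto $H(\ell)$. It has constant speed on the truncating horocycle and is isometric on the other two cuffs. If one of these is an ideal vertex, the map is isometric above height $1$ at that vertex.
\end{lemma}

\begin{proof}
Draw $H(0)$ with its distinguished vertex at $\infty$, the adjacent seams on $x=-a$ and $x=b$, where $a+b=\frac12$, and the third seam on $|z|=R$. After a reflection we may assume $R\le a\le\frac14\le b$. The left cuff lies in $x<0$. The right cuff lies on the circle $|z|^2+R^2=2bx$. Both cuffs and the third seam lie in $y\le\frac12$.

For $0\le t<1/R$, the isometry
\[
T_t(z)=\frac{z+tR^2}{1+tz}=z+t\,\frac{R^2-z^2}{1+tz}
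\]
translates along $|z|=R$. It takes the line $x=b$ to the geodesic with endpoints $p-a$ and $q-a$, where $p=a+T_t(b)$ and $q=a+1/t$. This geodesic is at distance $\ell/2$ from $x=-a$ when $\tanh^2(\ell/4)=p/q$, that is, when
\begin{equation}\label{slide}
\sinh^2(\ell/4)=\frac{t/2+(ab+R^2)t^2}{1-R^2t^2}.
\end{equation}
Fix the solution $t$. Then $t=O(\ell^2)$ and $p=\frac12+O(\ell^2)$. The map
\[
E(z)=-a+p\,\frac{\tanh(\ell(z+a)/2)}{\tanh(\ell/4)}
\]
is an isometry from the hyperbolic strip $0<y<\pi/\ell$ to the upper half-plane. It takes the verticals $x=-a$ and $x=b$ to $\{x=-a\}$ and $T_t\{x=b\}$. On the disk $|z|\le4$ it is $O(\ell^2)$-close to the identity in $C^1$.

On the box $V=[-a,b]\times[0,2]$, let $\chi$ be the function $40x/(|z|^2+R^2)$, truncated to take values in $[0,1]$. Then $\chi=0$ for $x\le0$, while $\chi=1$ on the right cuff and for $x\ge\frac18$. Put
\[
\Phi(z)=T_{t\chi(z)}(z).
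\]
Since $|\nabla\chi|\le120/(|z|^2+R^2)$ and $|R^2-z^2|\le|z|^2+R^2$, the sup norm and Lipschitz constant of $\Phi-\id$ on $V$ are $O(\ell^2)$, uniformly in $R$. The same is then true of $E^{-1}\Phi-\id$. Moreover $E^{-1}\Phi$ preserves the lines $x=-a$, $x=b$ and $y=0$.

Let $\beta(y)$ be $1$ for $y\le1$, $0$ for $y\ge2$, and linear in between. By (Q4),
\[
\Psi=\id+\beta\cdot(E^{-1}\Phi-\id)
\]
is a $(1+O(\ell^2))$-quasiconformal homeomorphism of $[-a,b]\times[0,\infty)$, equal to the identity for $y\ge2$. It equals the isometry $E^{-1}$ on the left cuff and the isometry $E^{-1}T_t$ on the right cuff, and it takes the third seam into the geodesic $E^{-1}\{|z|=R\}$. So the image of $H(0)\cap\{y\le\pi/2\ell\}$ is a right-angled hexagon in the hyperbolic strip. Its top side lies on the midline and has length $\ell/2$, so it is $H(\ell)$.

If the left cuff is ideal, then $a=R$. If the right one is, then $b=R=\frac14$. The region above height $1$ at such a vertex lies in a horodisk of Euclidean diameter $R$, on which $\chi$ is constant and $\beta=1$. Hence $\Psi$ is isometric there.
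\end{proof}

\begin{corollary}\label{model}
Let $\ep$ be small, $\sigma\in\Thin_\ep(S,\gamma)$ and $\hPi(\sigma)=(Z,w)$. There are marking-preserving $(1+O(\ep^2))$-quasiconformal homeomorphisms
\[
P(Z,w)\to\sigma\qquad\text{and}\qquad Z[m]\to Y(\sigma).
\]
\end{corollary}

\begin{proof}
Apply Lemma \ref{hexagon} once for each new ideal vertex of each hexagon of $Z$, so at most three times per hexagon, and double along the seams. The resulting maps of pants preserve seams and have constant speed on the boundary circles. The twists of $P(Z,w)$ and $\sigma$ agree, so these maps fit together and preserve the marking.

The surface $Y(\sigma)$ is obtained by cutting $\sigma$ along the geodesics $\gamma_j$ and attaching funnels. Each funnel is half of $\Sigma(w_j)/\Z$, a flat cylinder of height $m_j/2$. So the maps of pants extend conformally, taking the regions $m_j/2\le y<m_j$ of $Z$ to the funnels.
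\end{proof}

\section{Basic distortion estimates}\label{basic}

The first three lemmas are periodic forms of classical estimates.

\begin{lemma}\label{height}
There is $C_0\ge1$ such that every periodic $e^2$-quasiconformal homeomorphism $F$ between two strips $\Sigma(w)$, $\Sigma(w')$, or of $\{y\ge0\}$, satisfies
\[
y/C_0\le\im F(x+iy)\le C_0y\qquad\text{for } y\ge1 .
\]
\end{lemma}

\begin{proof}
Extend $F$ to $\C$ by reflections and let $n=\lceil y\rceil$. The map $\zeta\mapsto(F(x+n\zeta)-F(x))/n$ fixes $0$ and $1$ and preserves the upper half-plane. By (Q2), its imaginary part on the segment $[i/2,i]$ lies between two positive constants. Take $\zeta=iy/n$.
\end{proof}

\begin{lemma}\label{koebe}
Let $h\ge16$, and let $\phi$ be a periodic conformal embedding of $\{0<y<h\}$ in the upper half-plane, with $\im\phi\to0$ as $y\to0$. Then $\phi$ extends across $\R$, and $\phi'=1+O(1/h)$ for $0\le y\le h/2$.
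\end{lemma}

\begin{proof}
By reflection $\phi$ is univalent on $|y|<h$, so (Q3) gives $|\phi''/\phi'|\le8/h$ on $|y|\le h/2$. For such $z$,
\[
1=\int_0^1\phi'(z+s)\,ds=\phi'(z)\,(1+O(1/h)).\qedhere
\]
\end{proof}

\begin{lemma}\label{grotzsch}
Let $F:\Sigma(w)\to\Sigma(w')$ be anchored and quasiconformal, and let $\bar K$ be the average of its pointwise dilatation over $\Sigma(w)/\Z$. If $\im w'\ge6$, then
\[
d_\Hyp(w,w')\le\tfrac12\log\bar K+6/\im w' .
\]
\end{lemma}

\begin{proof}
Write $m=\im w$ and $m'=\im w'$. Monotonicity and periodicity give $|F(x)-x|\le\frac32$ and $|F(w+x)-w'-x|\le\frac32$ for real $x$. So for $u\in\R$, the image of the segment $[x,\,x+w+u]$ has length at least $|w'+u|-3\ge(1-3/m')|w'+u|$. Integrate over $0\le x\le1$. Since $\|DF\|^2$ is the dilatation times the Jacobian, the Cauchy--Schwarz inequality gives
\[
(1-3/m')\,|w'+u|\le\frac{|w+u|}{m}\iint_{\Sigma(w)/\Z}\|DF\|\le|w+u|\sqrt{\bar Km'/m}.
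\]
The map $A$ in \eqref{affine} takes $w+u$ to $w'+u$ and has determinant $m'/m$. Taking the supremum over $u$ gives $\|A\|^2/\det A\le\bar K(1-3/m')^{-2}$, and the lemma follows.
\end{proof}

The next lemma fills in the ends of a map, with a loss that does not depend on its dilatation. The device of first straightening the Beltrami coefficient is standard; compare \cite[Lemma 4.4]{RL}.

\begin{lemma}\label{cap}
Let $f:Z[m]\to Z'[m']$ be a marking-preserving $K$-quasiconformal homeomorphism, where $m_j>1$ and $m'_j\ge h+1\ge17$ for all $j$. Then
\[
d_{\TT(S_\gamma)}(Z,Z')\le\tfrac12\log K+O(1/h).
\]
\end{lemma}

\begin{proof}
At each new puncture, the preimage under $f$ of the horocycle $y=1$ bounds a punctured disk $\Omega\subset Z$. These disks are disjoint. By (Q1) there is a $K$-quasiconformal homeomorphism $F:\Omega\to\{y>1\}/\Z$ whose Beltrami coefficient is that of $f$ on $\Omega\cap Z[m]$ and is zero elsewhere. Then $\phi=F\circ f^{-1}$ is conformal on $1<y<h+1$, and Lemma \ref{koebe}, translated by $i$, gives $\phi'=1+O(1/h)$ on $y=1$. Therefore
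\[
\psi(x+iy)=\phi(x+i)+i(y-1)
\]
is a $(1+O(1/h))$-quasiconformal homeomorphism of $\{y\ge1\}/\Z$, and $\psi^{-1}\circ F=f$ on $\partial\Omega$. Replace $f$ by $\psi^{-1}\circ F$ on each $\Omega$. The result is a $K(1+O(1/h))$-quasiconformal homeomorphism $Z\to Z'$. It preserves the marking because it agrees with $f$ outside punctured disks.
\end{proof}

\section{The main splicing estimate}\label{splicing}

\begin{theorem}\label{splice}
Let $K\le e^2$, let $d_\Hyp(w,w')\le\frac12\log K$, and suppose that $m=\im w$ is large. Let $f,f^*$ be anchored $K$-quasiconformal homeomorphisms of $\{y\ge0\}$. Then there is a periodic homeomorphism $G:\Sigma(w)\to\Sigma(w')$, of dilatation at most $K(1+O(m^{-1/2}))$, such that
\[
G(z)=f(z)\quad\text{and}\quad G(w-z)=w'-f^*(z)\qquad\text{for }0\le y\le1 .
\]
\end{theorem}

\begin{proof}
We first splice the Beltrami coefficients and then correct the resulting map. Put $h=\sqrt m$, $f_0=f$ and $f_1(z)=w'-f^*(w-z)$, and let $A$ be as in \eqref{affine}.

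By (Q1), applied on $\Sigma(w)/\Z$, there is a periodic $K$-quasiconformal homeomorphism $F$ from $\Sigma(w)$ onto a strip $\Sigma(w'')$, with Beltrami coefficient
\[
\mu_F=\begin{cases}\mu_{f_0}& y<h,\\ \mu_A& h<y<m-h,\\ \mu_{f_1}& y>m-h.\end{cases}
\]
We are free to translate $F$ horizontally and to choose $\re w''$. Do this so that
\begin{equation}\label{normal}
F(0)=f_0(0),\qquad F(w)-w''=f_1(w)-w' .
\end{equation}
Then $F\circ A^{-1}:\Sigma(w')\to\Sigma(w'')$ is anchored and $e^4$-quasiconformal. It is conformal outside a fraction $2h/m=2/h$ of the area, so its average dilatation is $1+O(1/h)$. Also $\im w''\ge m/C_0$ by Lemma \ref{height}. Lemma \ref{grotzsch} now gives $d_\Hyp(w',w'')=O(1/h)$. Hence the real-linear map $B$ with $B(1)=1$ and $B(w'')=w'$ satisfies
\[
\|B-\id\|=O(1/h).
\]

Let $L_0$ and $L_1$ be the bottom and top boundary lines of $\Sigma(w'')$. Apply Lemma \ref{height} to $F$ from each side of the strip. It shows that, for $\nu=0,1$, the map $\phi_\nu=f_\nu\circ F^{-1}$ is conformal within distance $h/C_0$ of $L_\nu$. By Lemma \ref{koebe}, the derivative of $\phi_\nu-B$ is then $O(1/h)$ within distance $C_0+1$ of $L_\nu$. The function $\phi_\nu-B$ is invariant under $z\mapsto z+1$, and by \eqref{normal} it vanishes at a point of $L_\nu$. So it is itself $O(1/h)$ on this band.

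Let $\beta_\nu(y)$ be $1$ within distance $C_0$ of $L_\nu$, $0$ beyond distance $C_0+1$, and linear in between. Define on $\Sigma(w'')$ the periodic map
\[
g=B+\beta_0\cdot(\phi_0-B)+\beta_1\cdot(\phi_1-B).
\]
Then $g-\id$ is $O(1/h)$-Lipschitz, so $g$ is injective and $(1+O(1/h))$-quasiconformal by (Q4). It takes $L_0$ and $L_1$ onto the boundary lines of $\Sigma(w')$, so its image is $\Sigma(w')$.

Put $G=g\circ F$. By Lemma \ref{height}, $F$ takes the bands $y\le1$ and $y\ge m-1$ into the regions where $g=\phi_0$ and $g=\phi_1$ respectively. So $G=f_0$ on the first band and $G=f_1$ on the second.
\end{proof}

The construction involves no choices. By (Q1), $G$ depends continuously on $w'$, on $f(0),f^*(0)$, and on the Beltrami coefficients of $f,f^*$. It is the identity when $w'=w$ and $f=f^*=\id$.

\section{The product region theorem}\label{proof}

\begin{theorem}\label{product}
There are universal constants $\ep_1,c>0$ such that, for $\ep\le\ep_1$ and $\sigma,\tau\in\Thin_\ep(S,\gamma)$,
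\begin{align}
|d_{\TT(S)}(\sigma,\tau)-d_X(\hPi(\sigma),\hPi(\tau))|&\le c\sqrt\ep,\label{sharp}\\
|d_{\TT(S)}(\sigma,\tau)-d_X(\Pi(\sigma),\Pi(\tau))|&\le \log\pi+c\sqrt\ep .\label{original}
\end{align}
\end{theorem}

We need two more lemmas. The first treats a single short step.

\begin{lemma}\label{step}
Let $\xi=(Z,w)$ and $\xi'=(Z',w')$ satisfy $d_X(\xi,\xi')\le1$, and suppose $\im w_j\ge M$ for all $j$, with $M$ large. Then
\[
d_{\TT(S)}(P(\xi),P(\xi'))\le d_X(\xi,\xi')+O(M^{-1/2}).
\]
\end{lemma}

\begin{proof}
Let $K=e^{2d_X(\xi,\xi')}$, and take a marking-preserving $K$-quasiconformal map $f:Z\to Z'$. Let $f_j,f_j^*$ be its lifts at the two punctures coming from $\gamma_j$, as in Lemma \ref{anchor}. Theorem \ref{splice} splices them into a map $G_j:\Sigma(w_j)\to\Sigma(w'_j)$.

The surface $P(\xi)$ is the union of $Z[1]$ and the necks $N_j=\{1\le y\le\im w_j-1\}/\Z$. The images under $f$ of the cusp regions $y\ge1$ are disjoint punctured disks in $Z'$. By Lemma \ref{height}, each contains the region $y\ge C_0$ at its puncture, and $C_0<\frac12\im w_j'$ because $\im w'_j\ge M/e^2$. Hence $P(\xi')$ is the union of $f(Z[1])$ and $k$ annuli. In the coordinate $z$, the $j$th annulus is the region between the curves $f_j(\R+i)$ and $w'_j-f_j^*(\R+i)$, modulo $\Z$. This is exactly $G_j(N_j)$. So $f|_{Z[1]}$ and the maps $G_j|_{N_j}$ form a homeomorphism $P(\xi)\to P(\xi')$ of dilatation at most $K(1+O(M^{-1/2}))$.

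To check the marking, repeat the construction for $0\le t\le1$, replacing $f$ by the map $Z\to Z_t$ with Beltrami coefficient $t\mu_f$, and $w'$ by $(1-t)w+tw'$. The hypotheses persist, since hyperbolic disks are convex in the Euclidean sense. We obtain a continuous family of homeomorphisms from $P(\xi)$ to continuously marked surfaces, starting at the identity. All of them therefore preserve the marking.
\end{proof}

The second lemma provides the path along which we take the steps.

\begin{lemma}\label{path}
Let $w,w'\in\Hyp$ have imaginary parts at least $y_0$, and let $D\ge d_\Hyp(w,w')$. There is a $1$-Lipschitz path $w(t)$, $0\le t\le D$, from $w$ to $w'$ with
\[
\im w(t)\ge\tfrac12\,y_0\,e^{2\min(t,D-t)}.
\]
\end{lemma}

\begin{proof}
Let $d=d_\Hyp(w,w')$. Along a unit speed geodesic of $\Hyp$, the function $1/y$ is a linear combination of $e^{2t}$ and $e^{-2t}$. So the midpoint $v$ of $[w,w']$ satisfies
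\[
\frac{2\cosh d}{\im v}=\frac1{\im w}+\frac1{\im w'}\le\frac2{y_0},
\]
and $\im v\ge\frac12y_0e^d$. Travel at unit speed from $w$ to $v$, straight up for time $(D-d)/2$, back down to $v$, and on to $w'$. Then $\im w(D/2)\ge\frac12y_0e^D$. The bound at other times follows because $\log y$ is $2$-Lipschitz on $\Hyp$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{product}]
The points $\Pi(\sigma)$ and $\hPi(\sigma)$ are within $\frac12\log\pi$ of each other, so \eqref{sharp} implies \eqref{original}. Write
\[
\hPi(\sigma)=\xi=(Z,w),\qquad\hPi(\tau)=\xi'=(Z',w'),\qquad D=d_X(\xi,\xi').
\]
All the numbers $m_j=\im w_j$ and $m_j'=\im w'_j$ are at least $\pi/\ep$.

\bfheading{The upper bound.}
Join $Z$ to $Z'$ by a geodesic parametrized at constant speed on $[0,D]$, and join each $w_j$ to $w'_j$ by Lemma \ref{path}. This gives a $1$-Lipschitz path $\xi(t)$ in $X_\gamma$ whose imaginary parts at time $t$ are all at least $\frac{\pi}{2\ep}e^{2\min(t,D-t)}$. Cut $[0,D]$ at the integers and apply Lemma \ref{step} to each piece:
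\[
d_{\TT(S)}(P(\xi),P(\xi'))\le D+O(\sqrt\ep)\sum_{0\le n<D}e^{-\min(n,D-n)} .
\]
The sum is less than $4$. By Corollary \ref{model}, $P(\xi)$ and $P(\xi')$ are within $O(\ep^2)$ of $\sigma$ and $\tau$. Hence $d_{\TT(S)}(\sigma,\tau)\le D+O(\sqrt\ep)$.

\bfheading{The lower bound.}
Take a marking-preserving map $\sigma\to\tau$ of dilatation $K=e^{2d_{\TT(S)}(\sigma,\tau)}$. Lemmas \ref{anchor} and \ref{grotzsch} give
\[
d_\Hyp(w_j,w'_j)\le\tfrac12\log K+O(\ep).
\]
The map also lifts to a $K$-quasiconformal homeomorphism $Y(\sigma)\to Y(\tau)$. Corollary \ref{model} converts this into a homeomorphism $Z[m]\to Z'[m']$ of dilatation at most $K(1+O(\ep^2))$, and Lemma \ref{cap} gives
\[
d_{\TT(S_\gamma)}(Z,Z')\le\tfrac12\log K+O(\ep).
\]
Hence $D\le d_{\TT(S)}(\sigma,\tau)+O(\ep)$.
\end{proof}

\section{Geometric remarks}\label{remarks}

The term $\log\pi$ in \eqref{original} cannot be reduced. If $\tau$ is obtained from $\sigma$ by $n$ Dehn twists about $\gamma_1$, then the two product distances in Theorem \ref{product} differ by an amount tending to $\log\pi$ as $n\to\infty$.

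The value of the threshold $\ep_1$ is immaterial if one asks only for a bounded error.

\begin{corollary}
For every $L>0$, the map $\Pi$ changes distances on $\Thin_L(S,\gamma)$ by at most an additive constant depending only on $L$.
\end{corollary}

\begin{proof}
In this proof ``bounded'' means bounded in terms of $L$. Let $\sigma\in\Thin_L(S,\gamma)$. The curves $\gamma_j$ have disjoint collars with moduli bounded below. Stretch these until their moduli are at least $\pi/\ep_1$. This gives a surface $\tau$ at bounded distance from $\sigma$. It lies in $\Thin_{\ep_1}(S,\gamma)$, because each collar lifts to an annular cover of modulus $\pi/\ell_j(\tau)$. By Theorem \ref{product} and the triangle inequality, it suffices to bound $d_X(\hPi(\sigma),\hPi(\tau))$.

Let $\sigma^*$ be obtained from $\sigma$ by replacing each coordinate $\ell_j$, $j\le k$, with $\min(\ell_j,\ep_1)$. Then $\Pi_0(\sigma^*)=\Pi_0(\sigma)$. The proof of the lower bound used the thinness of the source only in order to apply Corollary \ref{model} to $Y(\sigma)$. So it is enough to find a marking-preserving map $Y(\sigma^*)\to Y(\sigma)$ of bounded dilatation.

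We use Thurston's description by strips \cite{Thu}, in the notation of the proof of Lemma \ref{hexagon}. The hexagon $H(\ell)$, with half a funnel attached along its first cuff, is the union of $H(0)\cap\{x\le0\}$, $T_t(H(0)\cap\{x\ge0\})$, and the part of $\{|z|\ge R\}$ between the imaginary axis and its image under $T_t$. This last piece is conformally a $\delta\times\frac\pi2$ rectangle, where $\tanh(\delta/2)=Rt$. Equation \eqref{slide}, which holds for all $\ell$, becomes
\[
\sinh^2(\ell/4)=\frac{\sinh\delta}{4R}+\Bigl(1+\frac{ab}{R^2}\Bigr)\sinh^2(\delta/2).
\]
The right side is convex in $\delta$ and vanishes at $0$. So raising $\ell$ from $\ep_1$ to at most $L$ multiplies $\delta$ by at most $\sinh^2(L/4)/\sinh^2(\ep_1/4)$. Stretch the rectangle linearly and map the other two pieces isometrically. This is isometric on the other cuffs, so it extends over any funnels attached there. Doing this at most three times for each hexagon gives the required map.
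\end{proof}

\begin{thebibliography}{99}

\bibitem{Abi} W. Abikoff, \emph{The real analytic theory of Teichm\"uller space}, Lecture Notes in Math. 820, Springer, 1980.

\bibitem{Ahl} L. Ahlfors, \emph{Conformal invariants}, McGraw-Hill, 1973.

\bibitem{AB} L. Ahlfors and L. Bers, \emph{Riemann's mapping theorem for variable metrics}, Ann. of Math. 72 (1960), 385--404.

\bibitem{Ama} M. Amano, \emph{The asymptotic behavior of Teichm\"uller rays}, arXiv:1402.3622.

\bibitem{Bus} P. Buser, \emph{Geometry and spectra of compact Riemann surfaces}, Birkh\"auser, 1992.

\bibitem{BMMS} P. Buser, E. Makover, B. Muetzel and R. Silhol, \emph{Quasiconformal embeddings of Y-pieces}, Comput. Methods Funct. Theory 14 (2014), 431--452; arXiv:1311.0687.

\bibitem{FM} B. Farb and H. Masur, \emph{Teichm\"uller geometry of moduli space, I: Distance minimizing rays and the Deligne--Mumford compactification}, arXiv:0803.0141.

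\bibitem{Gup} S. Gupta, \emph{Conformal limits of grafting and Teichm\"uller rays and their asymptoticity}, arXiv:1303.7387.

\bibitem{JLP} M. Jiang, L. Liu and H. Pan, \emph{Almost isometries between Teichm\"uller spaces}, arXiv:1703.02687.

\bibitem{Ker} S. Kerckhoff, \emph{The asymptotic geometry of Teichm\"uller space}, Topology 19 (1980), 23--41.

\bibitem{LV} O. Lehto and K. I. Virtanen, \emph{Quasiconformal mappings in the plane}, Springer, 1973.

\bibitem{Mas} H. Masur, \emph{On a class of geodesics in Teichm\"uller space}, Ann. of Math. 102 (1975), 205--221.

\bibitem{Min} Y. Minsky, \emph{Extremal length estimates and product regions in Teichm\"uller space}, Duke Math. J. 83 (1996), 249--286; arXiv:math/9407222.

\bibitem{RL} J. Rivera-Letelier, \emph{A connecting lemma for rational maps satisfying a no growth condition}, arXiv:math/0602390.

\bibitem{Thu} W. Thurston, \emph{Minimal stretch maps between hyperbolic surfaces}, arXiv:math/9801039.

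\end{thebibliography}

\end{document}
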